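\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\unif}{\mathrm{unif}^{\natural}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\lie}{Lie}
\renewcommand{\tilde}{\widetilde}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{\textit{#1}}}\ }

\begin{document}
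\title[A short proof of Ax-Lindemann]{A short proof of the Ax-Lindemann theorem for enlarged mixed Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gao's Ax-Lindemann theorem for enlarged mixed Shimura varieties. It does not assume the pure or the mixed case, and it uses no o-minimality, no differential Galois theory and no Ax-Schanuel theorem. We also reprove the logarithmic Ax theorem and the characterization of bi-algebraic subvarieties. An example shows that one normalization in the original description of these subvarieties has to be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation: From tori to enlarged mixed Shimura varieties}
Take an irreducible subvariety of $\C^n$ and exponentiate it. By Ax \cite{Ax}, the Zariski closure of the image is a translate of a subtorus of $(\C^*)^n$. The analogue for Shimura varieties is the main geometric step towards the Andr\'e-Oort conjecture. It is due to Pila \cite{Pila} for products of modular curves, to Ullmo-Yafaev \cite{UY} in the compact case, to Pila-Tsimerman \cite{PT} for $\mathcal{A}_g$, and to Klingler-Ullmo-Yafaev \cite{KUY} in general.

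Gao extended it first to mixed Shimura varieties \cite{Gao17} and then to enlarged mixed Shimura varieties \cite{Gao}. The latter class also contains the universal vector extension of the universal abelian variety and Coleman's universal vectorial bi-extension. All these proofs count rational points on definable sets. Our goal is a direct proof of the most general of these statements.

\subsection{Functional transcendental results}
Fix a connected enlarged mixed Shimura variety $S^\natural$, with uniformization $\unif\colon\cX^\natural\to S^\natural$. The space $\cX^\natural$ is open in an algebraic variety $\cX^{\natural,\vee}$. The main theorem is \cite[Theorem~1.3]{Gao}.

\begin{thm}[Ax-Lindemann]\label{AL}
For every semi-algebraic set $\tilde Z^\natural\subset\cX^\natural$, the irreducible components of the Zariski closure of $\unif(\tilde Z^\natural)$ are quasi-linear.
\end{thm}

Along the way we obtain \cite[Theorems~1.2 and~1.6]{Gao}. By a \textbf{lift} of an irreducible subvariety of $S^\natural$ we mean an analytic irreducible component of its preimage in $\cX^\natural$. The subvariety is \textbf{bi-algebraic} if a lift has the same dimension as its Zariski closure in $\cX^{\natural,\vee}$.

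\begin{thm}[logarithmic Ax]\label{LogAx}
Let $T\subset\cX^{\natural,\vee}$ be the Zariski closure of a lift of an irreducible subvariety of $S^\natural$. The analytic irreducible component of $T\cap\cX^\natural$ containing this lift maps onto a quasi-linear subvariety of $S^\natural$.
\end{thm}

\begin{thm}\label{Char}
The bi-algebraic subvarieties of $S^\natural$ are exactly the quasi-linear ones.
\end{thm}

\subsection{Quasi-linear subvarieties}\label{IntroQL}
We have $S^\natural=S\times_AA^\natural$, where $S$ is a mixed Shimura variety, $A=S_{P/U}$ is an abelian scheme over a pure Shimura variety $S_G$, and $A^\natural$ is the universal vector extension of $A$. In geometric terms, a quasi-linear subvariety has the form
\[
Y\times_{Y_{P/U}}\bigl(Y_{P/U}^{\univ}\times_{Y_G}\mathbf K\bigr).
\]
Here $Y\subset S$ is weakly special, with images $Y_{P/U}\subset A$ and $Y_G\subset S_G$. The variety $Y_{P/U}^{\univ}$ is the universal vector extension of $Y_{P/U}\to Y_G$, and $\mathbf K$ is an irreducible automorphic subvariety of the bundle of remaining vector directions. Definition~\ref{DefQL} makes this precise.

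Gao writes the last factor as $(L\times Y_G)\times_{Y_G}\mathbf K$, with $L\times Y_G$ in the subbundle $\mathbf V^{(0)}$ on which the connected monodromy group acts trivially. Since $L\times Y_G$ is automorphic and $L$ may be $0$, our class is that of \cite[Definition~5.6]{Gao}.\footnote{That definition places $\tilde K^\natural$ in $\mathcal F^0\cV_N$. We read this as the complementary bundle, in accordance with \cite[Definition~1.7 and the proof of Theorem~5.7]{Gao}.} However \cite[Definition~1.7]{Gao} adds the normalization that $\mathbf K$ meet $\mathbf V^{(0)}$ only in the zero section. \emph{With this normalization all three theorems are false}, by Example~\ref{Counter}. We drop it and change nothing else.

\subsection{The method and earlier work}
Let $Y^\natural$ be the Zariski closure of the image of an irreducible algebraic set $Z$, and let $\tilde Y^\natural$ be its lift. The proof of Theorem~\ref{AL} consists of two observations.
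\begin{enumerate}
\item Inside the Lie algebra of the monodromy group of $Y^\natural$, the vector fields tangent to $\tilde Y^\natural$ form an ideal. Hence they integrate to an algebraic group $H_Y$.
\item The $H_Y$-translates of $Z$ fill an open subset of $\tilde Y^\natural$.
\end{enumerate}
So $\tilde Y^\natural$ is algebraic. The reductive, abelian, toric and vector parts of $S^\natural$ are not separated in this argument. By comparison, the proof in \cite{Gao} assumes the theorem of \cite{KUY}, and then needs definable fundamental sets, height and volume estimates, the Pila-Wilkie theorem on the base and again on the fibers, and the o-minimal Chow theorem.

The closest earlier work is that of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} on Ax-Schanuel for principal connections. Chiu \cite{Chiu} and Bakker-Tsimerman \cite{BT} applied it to variations of mixed Hodge structures, and this is the shortest previous route we know to the pure and mixed cases. It starts from the fact that the Zariski closure of a horizontal set determines a local subgroup of the structure group (see also \cite[Theorem~4.1]{Kow}). We borrow this idea, which goes back to Ax, and prove it in Step~II of \S\ref{Core}.

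That route then shows that the local subgroup is the whole monodromy group. For this it relates the subgroup to the differential Galois group, and the Galois group to monodromy. It then descends an Ax-Schanuel inequality from the torsor and specializes it to Ax-Lindemann. Our simplification is that all of this can be skipped. Because $Z$ is algebraic, the local subgroup acts on $\tilde Y^\natural$ itself, and we never need to know how large it is. The price is that we do not obtain Ax-Schanuel.

Some other ingredients also have precedents. Stabilizers normalized by monodromy appear in \cite{PT,KUY,Gao}. The algebraicity of ideals used in (1) is in the proof of \cite[Lemma~3.3]{Chiu}. Mok \cite{Mok} used families of algebraic subsets of the lift to treat ball quotients without point counting. Our proof of Theorem~\ref{LogAx} follows the monodromy method of Moonen \cite{Moonen} and Gao \cite{Gao17,Gao}.

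\subsection*{Structure of the paper}
The definitions and the classical results we quote are in \S\ref{Review}. In \S\ref{Setting} we define quasi-linear subsets and construct the period torsor. Theorems~\ref{LogAx} and~\ref{Char} are proved in \S\ref{SecLog}, and Theorem~\ref{AL} in \S\ref{SecAL}. From \cite{Gao} we take only definitions.

\subsection*{Convention}
Varieties are over $\C$ and subvarieties are closed. All Shimura data are connected, so we omit the superscript $+$ on their spaces. ``Open'' refers to the usual topology unless we say Zariski open.

\section{Review of enlarged mixed Shimura varieties and Hodge theory}\label{Review}

\subsection{Enlarged mixed Shimura varieties}\label{EMSV}
Let $(P,\cX)$ be a mixed Shimura datum \cite{Pink}. Write $W$ for the unipotent radical of $P$ and $U$ for its weight $-2$ part. Put $V=W/U$ and $G=P/W$, and fix a Levi decomposition $P=W\rtimes G$. The subscripts $P/U$ and $G$ denote images in the quotient data.

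The Hodge filtration on a faithful representation embeds $\cX$ as an open subset of a $P(\C)$-orbit $\cX^\vee$ in a flag variety. The stabilizer of $y\in\cX$ in $P(\C)$ has Lie algebra $F^0_y\lie P_\C$. The variety $\cX_{P/U}^\vee$ is the vector bundle over the compact dual $\cX_G^\vee$ with fibers $V_\C/F^0_xV_\C$, and $\cX^\vee\to\cX^\vee_{P/U}$ is a $U(\C)$-torsor.

Following \cite[\S3.2, \S5.1]{Gao}, put
\[
\cX^\natural=W(\C)\times\cX_G\ \subset\ \cX^{\natural,\vee}=W(\C)\times\cX_G^\vee,
\]
with $P(\C)$ acting by $(w,g)(w',x)=(wgw'g^{-1},gx)$. The equivariant maps $\pi^\sharp(w,x)=wx\in\cX^\vee$ and $\nu(w,x)=w\bmod U$ give an identification
\begin{equation}\label{Cart}
\cX^{\natural,\vee}=\cX^\vee\times_{\cX^\vee_{P/U}}(V_\C\times\cX_G^\vee)\ \subset\ \cX^\vee\times V_\C ,
\end{equation}
and $\cX^\natural$ is the preimage of $\cX$.

For a congruence subgroup $\Gamma$ put $S=\Gamma\backslash\cX$ and $S^\natural=\Gamma\backslash\cX^\natural$. Our statements are unaffected by finite covers of $S^\natural$. So, as usual, we divide $P$ by its center and take $\Gamma=\Gamma_W\rtimes\Gamma_G$ neat. The center of $G$ is then isogenous to the product of a $\Q$-split torus and a torus of compact type. This property passes to quotient data and to the subdata defined by Mumford-Tate groups. It ensures that the weight is rational and that neat arithmetic groups act freely \cite[3.3]{Pink}. Morphisms of mixed Shimura data induce algebraic morphisms, which are finite in the case of subdata \cite[3.8, 9.24]{Pink}.

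The variety $A=S_{P/U}$ is an abelian scheme $p\colon A\to S_G$. The quotient $A^\natural=\Gamma_{P/U}\backslash(V_\C\times\cX_G)$ is the analytification of its universal vector extension \cite[Chapter~I]{MM}. By \eqref{Cart} we have $S^\natural=S\times_AA^\natural$, and this fiber product defines the algebraic structure of $S^\natural$ \cite[\S4.2]{Gao}.

\subsection{Variations of mixed Hodge structures}
A representation $M$ of $P$ defines a flat bundle $\cM=\Gamma\backslash(\cX\times M_\C)$ on $S$. We use the same letter for its pullbacks. The following three results are all that we need from Hodge theory.

\begin{thm}[Deligne {\cite[II.5.9, II.7.9]{Del}}]\label{RH}
On a smooth variety, taking horizontal sections is an equivalence between algebraic vector bundles with regular flat connection and local systems. It is compatible with tensor operations and pullback. Gau\ss-Manin connections are regular.
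\end{thm}

We give every flat bundle this algebraic structure, so that flat sections and flat subbundles are algebraic. In particular the bundle $\cV$ on $S_G$ attached to $V$ is the de Rham homology of $A$. Thus $A^\natural\to A$ is an algebraic torsor under $p^*F^0\cV$ \cite[Chapter~I, \S4]{MM}.

\begin{thm}[Wildeshaus {\cite[Theorem~2.2]{Wil}}, Kashiwara \cite{Kas}]\label{Adm}
For every $\Q$-representation $M$ of $P$, the bundle $\cM$ underlies an admissible graded-polarizable variation of integral mixed Hodge structures on $S$. Its Hodge filtration extends to the canonical extension of $\cM$, and hence is algebraic.
\end{thm}

\begin{thm}[Andr\'e {\cite[Theorem~1 and its proof]{And}}, Steenbrink-Zucker {\cite[4.19]{SZ}}]\label{Andre}
Consider an admissible graded-polarizable variation of integral mixed Hodge structures on a smooth irreducible variety.
\begin{enumerate}
\item Its connected algebraic monodromy group is a normal subgroup of its generic Mumford-Tate group $Q$, and is contained in $Q^{\der}$.
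\item If its monodromy is trivial, then it is constant.
\end{enumerate}
\end{thm}

\subsection{Weakly special subsets}\label{WS}
Let $(Q,\cY)$ be a subdatum of $(P,\cX)$, let $N\subset Q^{\der}$ be a connected normal subgroup of $Q$, and let $y\in\cY$. We write $W_N,U_N,V_N,G_N$ for the parts of $N$, and likewise for $Q$. Put $\fn=\lie N_\C$. The \textbf{weakly special subset} $\tilde F=N(\R)^+U_N(\C)y$ is a connected component of a fiber of $\cY\to\cY/N$ \cite[\S4]{Pink05}, and so it is closed in $\cX$.

Let $O=N(\C)y$. Since $\lie N$ is a mixed Hodge substructure of $\lie P$, we have the following.
\begin{enumerate}
\item[(a)] $\tilde F$ is open in $O$. Indeed the Hodge types of $\lie P$ give $\fn=\lie N_\R+\lie U_{N,\C}+F^0_y\fn$.
\item[(b)] $O\to O_{P/U}$ is a $U_N(\C)$-torsor. Indeed the stabilizers of $y$ and $y_{P/U}$ in $N(\C)$ have Lie algebras $F_y^0\fn$ and $F_y^0\fn\oplus\lie U_{N,\C}$. Both are connected, being extensions of a parabolic subgroup of $G_N(\C)$ by a unipotent group.
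\end{enumerate}

\section{Bi-algebraic setting}\label{Setting}

\subsection{Quasi-linear subsets}\label{QL}
Keep the notation of \S\ref{WS}. We use the coordinates \eqref{Cart} given by a Levi decomposition of $P$ which restricts to one of $Q$. Then $N=W_N\rtimes G_N$ by normality.

Write $V=V_N\oplus V^{\mathrm s}$ as $G_Q$-modules. After moving $y$ by $W_N(\R)$, the point $y_{P/U}$ is represented by $(v_0,y_G)$ with $v_0\in(V_Q\cap V^{\mathrm s})(\R)$. As $N$ is normal in $Q$, the group $G_N$ acts trivially on $V_Q/V_N$, and so it fixes $v_0$. Hence the preimage of $O_{P/U}$ in $V_\C\times\cX_G^\vee$ is
\begin{equation}\label{Pre}
\{(v_0+v+k,\,x):\ v\in V_N(\C),\ x\in G_N(\C)y_G,\ k\in F^0_xV^{\mathrm s}_\C\}.
\end{equation}
Put $\tilde F_{P/U}^{\univ}=(v_0+V_N(\C))\times\tilde F_G$. This uniformizes the universal vector extension mentioned in \S\ref{IntroQL}.

\begin{defn}\label{DefQL}
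A subset of $\cX^\natural$ is \textbf{quasi-linear} if, for some data as above, it equals
\begin{equation}\label{Shape}
\tilde F\times_{\tilde F_{P/U}}\bigl(\tilde F^{\univ}_{P/U}\times_{\tilde F_G}G_N(\R)^+\tilde K\bigr),
\end{equation}
where $\tilde K$ is an irreducible subvariety of $F^0_{y_G}V^{\mathrm s}_\C\times\{y_G\}$ stable under the stabilizer of $y_G$ in $G_N(\C)$. The inner product is embedded in $V_\C\times\cX_G$ by addition. A subvariety of $S^\natural$ is \textbf{quasi-linear} if it is the image of such a subset.
\end{defn}

The set \eqref{Shape} is the part over $\tilde F$ of an algebraic homogeneous bundle over $O$, with irreducible fiber $F^0_{y_G}V_{N,\C}\times\tilde K$. Therefore it is a closed irreducible analytic subset of $\cX^\natural$, open in its Zariski closure.

\begin{eg}\label{Counter}
Let $\mathfrak E\to C$ be the universal elliptic curve of level $4$. Take $S=A=\mathfrak E\times(\mathfrak E\times_C\mathfrak E)$ over $S_G=C\times C$, and take $Y_G=\{c\}\times C$. Over $Y_G$ the kernel of $A^\natural\to A$ is $\mathbf V^{(0)}\oplus\omega\oplus\omega$, where $\mathbf V^{(0)}=\C\times Y_G$ and $\omega$ is the Hodge bundle. Consider its subvariety
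\[
Y^\natural=\{(l,\,l\eta,\,\eta):\ l\in\C,\ \eta\in\omega\}.
\]
Its lift is given by the same equation, so $Y^\natural$ is bi-algebraic. It thus occurs in each of Theorems~\ref{AL}--\ref{Char}.

Suppose that $Y^\natural=(L\times Y_G)\times_{Y_G}\mathbf K$ with $L\subset\C$ irreducible. We cannot have $L=\C$, because $Y^\natural$ is not stable under translations in $l$. So $L$ is a point. As $Y^\natural$ contains $\mathbf V^{(0)}$, so does $\mathbf K$. Hence the normalization of \cite[Definition~1.7]{Gao} cannot be achieved.
\end{eg}

\subsection{The period torsor}
We return to the Levi decomposition of \S\ref{EMSV}. Let $P$ act on $M_1=V\oplus\Q$ through $P/U$, by $(v,g)(v',t)=(gv'+tv,t)$. The next lemma is a form of Deligne's de Rham realization of $1$-motives \cite[\S10.1]{HodgeIII}.

\begin{lemma}\label{Taut}
The equivariant map $x\mapsto(\nu(x),1)$ defines an algebraic section of $\cM_1$ over $S^\natural$.
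\end{lemma}

\begin{proof}
It suffices to work over $A^\natural$. At $(v,x)\in V_\C\times\cX_G$ we have $F^0M_{1,\C}=F^0_xV_\C\oplus\C(v,1)$. So the section is an analytic isomorphism $\iota$ of $p^*F^0\cV$-torsors over $A$, from $A^\natural$ to the set $A'$ of vectors in $F^0\cM_1$ with last coordinate $1$. The torsor $A'$ is algebraic by Theorem~\ref{Adm}. Along the zero section $e$ of $A$, the map $\iota$ sends the origin of $A^\natural$ to the flat section $(0,1)$. Hence $e^*\iota$ is algebraic.

The isomorphisms from $A^\natural$ to $A'$ form an algebraic $p^*F^0\cV$-torsor. They are therefore the lifts of $1$ in an extension of algebraic vector bundles
\[
0\to p^*F^0\cV\to\cE\to\mathcal O_A\to0 .
\]
The lift $\iota$ splits this extension analytically. By relative GAGA \cite[XII.4.2]{SGA}, the map $p^*p_*\cE\to\cE$ is then an isomorphism, so $\cE$ is algebraically a pullback from $S_G$. A holomorphic section of a pullback is constant on the compact connected fibers of $p$. Thus $\iota=p^*e^*\iota$ is algebraic.
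\end{proof}

\begin{prop}\label{Torsor}
Let $\tilde B\subset\cX^\natural$ be a connected complex submanifold, stable under a subgroup $\Delta\subset\Gamma$. Assume that $B=\Delta\backslash\tilde B$ is a smooth variety and that $B\to S^\natural$ is algebraic. Let $N\subset P$ be an algebraic subgroup containing $\Delta$. Then
\[
E=\Delta\backslash\bigl(\tilde B\times N(\C)\bigr),\qquad \gamma(x,g)=(\gamma x,\gamma g),
\]
is an algebraic $N$-torsor over $B$, on which the $1$-form $\theta=g^{-1}dg$ and the map $\zeta(x,g)=g^{-1}x\in\cX^{\natural,\vee}$ are algebraic.
\end{prop}

\begin{proof}
Take a faithful representation $M$ of $P$ having $M_1$ as a summand. The frame bundle of $\cM$ over $B$ is algebraic, and its analytification is $\Delta\backslash(\tilde B\times\GL(M_\C))$. Its connection form $g^{-1}dg$ is algebraic because the connection is.

By Chevalley's theorem, $N$ is the stabilizer of a line in a representation of $\GL(M)$. This line defines a flat, hence algebraic, line subbundle over $B$. The frames which carry the line to this subbundle form an algebraic $N$-torsor, namely $E$.

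Finally, $\pi^\sharp(g^{-1}x)$ is the Hodge filtration read in the frame $g$, and $(\nu(g^{-1}x),1)$ is the section of Lemma~\ref{Taut} read in that frame. Both are algebraic on $E$. By \eqref{Cart}, so is $\zeta$.
\end{proof}

\section{The logarithmic Ax theorem}\label{SecLog}
Let $Y^\natural$ be an irreducible subvariety of $S^\natural$. From now on $\tilde Y^\natural$ denotes a connected component of the preimage of the smooth locus $Y^{\natural,\sm}$. It is a connected complex manifold whose closure is a lift of $Y^\natural$. The lifts are permuted transitively by $\Gamma$, so each of them maps onto $Y^\natural$.

Let $\Delta$ be the stabilizer of $\tilde Y^\natural$ in $\Gamma$, \textit{i.e.} the monodromy group of $Y^{\natural,\sm}=\Delta\backslash\tilde Y^\natural$. Let $N$ be the Zariski closure of $\Delta$. It is connected because $\Gamma$ is neat.

\begin{lemma}\label{Orbit}
There is a subdatum $(Q,\cY)$, with $N$ normal in $Q$ and $N\subset Q^{\der}$, such that $\pi^\sharp(\tilde Y^\natural)$ lies in a weakly special subset $\tilde F=N(\R)^+U_N(\C)y$. In particular the radical of $N$ is the unipotent group $W_N$.
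\end{lemma}

\begin{proof}
Take the smallest subdatum with $\pi^\sharp(\tilde Y^\natural)\subset\cY$, so that $Q$ is the generic Mumford-Tate group on $\tilde Y^\natural$. By Theorems~\ref{Adm} and~\ref{Andre}(1), $N$ is normal in $Q$ and lies in $Q^{\der}$. Thus $G_N$ is normal in $G_Q^{\der}$, and so it is semisimple.

The map $Y^{\natural,\sm}\to S$ lifts to the mixed Shimura variety $S_Q=\Gamma_Q\backslash\cY$, where $\Gamma_Q$ is the stabilizer of $\cY$ in $\Gamma\cap Q(\Q)$. The lifted map is algebraic since $S_Q\to S$ is finite. A faithful representation of $Q/N$ therefore gives an admissible variation on $Y^{\natural,\sm}$. Its monodromy is trivial, so it is constant by Theorem~\ref{Andre}(2). Hence the connected set $\pi^\sharp(\tilde Y^\natural)$ lies in one fiber of $\cY\to\cY/N$.
\end{proof}

\begin{prop}\label{Closure}
Let $T$ be the Zariski closure of $\tilde Y^\natural$ in $\cX^{\natural,\vee}$. Then $T_{\tilde F}=T\cap(\pi^\sharp)^{-1}(\tilde F)$ is quasi-linear, and it is the analytic irreducible component of $T\cap\cX^\natural$ containing $\tilde Y^\natural$.
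\end{prop}

\begin{proof}
Use the notation of \S\ref{WS} and \S\ref{QL}. The variety $T$ is irreducible and stable under $\Delta$, hence under $N(\C)$. By Lemma~\ref{Orbit} it lies over the closure of $O$. So $T_O=T\cap(\pi^\sharp)^{-1}(O)$ is Zariski open in $T$, and thus irreducible.

Since $T_O$ is stable under $U_N(\C)$, \eqref{Cart} and \S\ref{WS}(b) give $T_O=O\times_{O_{P/U}}T'$ for an irreducible subvariety $T'$ of \eqref{Pre}. Since $T'$ is stable under $V_N(\C)$, it imposes no condition on $v$. Since it is stable under $G_N(\C)$, the condition it imposes on $(k,x)$ is $(k,x)\in G_N(\C)\tilde K$, where $\tilde K$ is the Zariski closed set of pairs which occur with $x=y_G$.

The stabilizer of $y_G$ in $G_N(\C)$ preserves $\tilde K$. Being connected, it preserves each irreducible component of $\tilde K$. As $T'$ is irreducible, so is $\tilde K$.

Restricting from $O$ to $\tilde F$ gives \eqref{Shape}. Thus $T_{\tilde F}$ is irreducible and closed in $\cX^\natural$. It is open in $T$ by \S\ref{WS}(a), which proves the last assertion.
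\end{proof}

\begin{proof}[Proof of Theorem~\ref{Char}]
If $Y^\natural$ is bi-algebraic, then its lift is contained in the irreducible set $T_{\tilde F}$ and has the same dimension. So the two coincide. Conversely, a quasi-linear subset which maps onto $Y^\natural$ is closed, irreducible and of dimension $\dim Y^\natural$. So it is a lift, and it is open in its Zariski closure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LogAx}]
It remains to see that $\unif(T_{\tilde F})$ is a subvariety. Let $\Delta'$ be the stabilizer of $\tilde F$ in $\Gamma_Q$. Its image in $Q/N$ lies in a neat arithmetic group and fixes a point of $\cY/N$, so $\Delta'\subset N$.

Now $\Delta'\backslash\tilde F$ is a component of a fiber of the Shimura morphism $S_Q\to S_{Q/N}$. Hence $B=\Delta'\backslash(\pi^\sharp)^{-1}(\tilde F)$ is a smooth variety, finite over $S^\natural$. Apply Proposition~\ref{Torsor} to $B$. The subvariety $\zeta^{-1}(T)$ of $E$ is $N$-stable, so it descends to a subvariety of $B$, namely $\Delta'\backslash T_{\tilde F}$. Its image under the finite map $B\to S^\natural$ is a subvariety.
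\end{proof}

\section{The Ax-Lindemann theorem}\label{SecAL}

\subsection{Reduction to a local statement}
We shall prove the following.

\begin{prop}\label{Key}
Let $Z\subset\cX^{\natural,\vee}$ be an irreducible subvariety, and let $\tilde Z$ be a non-empty connected open subset of $Z^{\sm}\cap\cX^\natural$. Then the Zariski closure $Y^\natural$ of $\unif(\tilde Z)$ is bi-algebraic.
\end{prop}

We use the identity theorem in the following form. For an analytic map from a connected manifold to a variety, the Zariski closure of the image is irreducible. It does not change when the manifold is replaced by a non-empty open subset.

\begin{proof}[Proof of Theorem~\ref{AL}, assuming Proposition~\ref{Key}]
The set $\tilde Z^\natural$ is a finite union of images of real analytic semi-algebraic maps $\sigma\colon(0,1)^d\to\cX^\natural$, each with values in an affine chart \cite[2.9.10]{BCR}. Any irreducible component $Y^\natural$ in Theorem~\ref{AL} is therefore the Zariski closure of the image of one map $\unif\circ\sigma$.

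Extend $\sigma$ holomorphically to a small polydisc $D\subset\C^d$ centered at a point of $(0,1)^d$. The Zariski closure of $\unif(\sigma(D))$ is still $Y^\natural$. Let $Z$ be the Zariski closure of $\sigma(D)$. The coordinates of $\sigma$ are algebraic functions on $D$, so by the Jacobian criterion the generic rank of $\sigma$ is $\dim Z$. Hence $\sigma$ maps some open subset of $D$ onto a set $\tilde Z$ as in Proposition~\ref{Key}. Thus $Y^\natural$ is bi-algebraic, and it is quasi-linear by Theorem~\ref{Char}.
\end{proof}

\subsection{Proof of Proposition~\ref{Key}}\label{Core}
Shrink $\tilde Z$ so that it maps into $Y^{\natural,\sm}$. Take $\tilde Y^\natural\supset\tilde Z$, $\Delta$ and $N$ as in \S\ref{SecLog}. Each $\xi\in\fn$ defines a vector field $x\mapsto\xi x$ on $\cX^{\natural,\vee}$. Put
\[
\fh_Y=\{\xi\in\fn:\ \xi x\in T_x\tilde Y^\natural\text{ for all }x\in\tilde Y^\natural\}.
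\]

\step{Step I} \emph{$\fh_Y$ is the Lie algebra of a connected algebraic subgroup $H_Y$ of $N_\C$.}

The subspace $\fh_Y$ is stable under $\mathrm{Ad}(\Delta)$, hence under $\mathrm{Ad}(N)$. So it is an ideal of $\fn$. Its radical is then a solvable ideal of $\fn$, and lies in $\lie W_{N,\C}$ by Lemma~\ref{Orbit}. Thus $\fh_Y$ is the sum of a subalgebra of $\lie W_{N,\C}$ and a semisimple Levi subalgebra. Both are algebraic, and hence so is $\fh_Y$.

\step{Step II} \emph{Construction of a Lie subgroup $H$ of $N(\C)$, after \cite{BCFN}.}

Let $E$, $\theta$ and $\zeta$ be given by Proposition~\ref{Torsor} for $B=Y^{\natural,\sm}$. Let $R\subset E$ be the Zariski closure of the image of $\tilde Z\times\{1\}$. It is irreducible, it dominates $Y^{\natural,\sm}$, and $\zeta(R)\subset Z$.

Choose a smooth dense Zariski open subset $R^\circ\subset R$ on which the projection to $Y^{\natural,\sm}$ is a submersion and $\theta\colon TR^\circ\to\fn$ has constant rank $r$. By density $R^\circ$ contains a point $q_0=(x_0,1)$ with $x_0\in\tilde Z$. Near $q_0$ we identify $E$ with $\tilde Y^\natural\times N(\C)$.

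The coordinate $g$ has constant rank $r$ on $R^\circ$. So it maps a small connected neighborhood $\Omega$ of $q_0$ in $R^\circ$ submersively onto a submanifold $\Sigma\ni1$ of $N(\C)$, and
\[
\theta(T_qR)=g^{-1}T_g\Sigma\qquad\text{for all }q=(x,g)\in\Omega .
\]
The left side is an algebraic map from $R^\circ$ to the Grassmannian of $r$-planes in $\fn$. It takes the value $\fh:=T_1\Sigma$ at all points $(x,1)$ with $x\in\tilde Z$ near $x_0$. These points are Zariski dense in $R$, so the map is constant. Hence $T_g\Sigma=g\fh$ for all $g\in\Sigma$.

The left invariant vector fields given by $\fh$ are thus tangent to $\Sigma$, and so are their brackets. Therefore $\fh$ is a subalgebra, and $\Sigma$ is a neighborhood of $1$ in the immersed Lie subgroup $H$ with Lie algebra $\fh$.

\step{Step III} \emph{We have $T_{x_0}\tilde Y^\natural=\fh_Yx_0+T_{x_0}Z$.}

Consider $(g,\zeta)\colon\Omega\to H\times Z$. Its differential at $q_0$ is injective, because $x=g\zeta$. The image of this differential contains $0\times T_{x_0}Z$, because $R$ contains $\tilde Z\times\{1\}$, and it projects onto $\fh$. So $(g,\zeta)$ is a local isomorphism at $q_0$.

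In these coordinates the projection $\Omega\to\tilde Y^\natural$ is $(g,z)\mapsto gz$. By the choice of $R^\circ$, this is a submersion from a neighborhood of $(1,x_0)$ in $H\times Z$ onto an open subset of $\tilde Y^\natural$. In particular $T_{x_0}\tilde Y^\natural=\fh x_0+T_{x_0}Z$.

For $\xi\in\fh$ and $(g,z)$ in this neighborhood, the point $\exp(t\xi)gz$ stays in $\tilde Y^\natural$ for small $t$. So $\xi$ is tangent to the connected manifold $\tilde Y^\natural$ along an open subset, hence everywhere. Thus $\fh\subset\fh_Y$, and the claim follows.

\step{Conclusion} Consider the algebraic morphism
\[
m\colon H_Y\times Z\to\cX^{\natural,\vee},\qquad (g,z)\mapsto gz,
\]
whose source is irreducible. The vector fields in $\fh_Y$ are tangent to $\tilde Y^\natural$, so $m$ sends a neighborhood of $(1,x_0)$ into $\tilde Y^\natural$. Hence the generic rank of $m$, which is the dimension of the Zariski closure of $H_YZ$, is at most $\dim Y^\natural$.

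By Step~III, $H_YZ$ contains a non-empty open subset of $\tilde Y^\natural$. So its Zariski closure contains all of $\tilde Y^\natural$. Therefore $Y^\natural$ is bi-algebraic. \qed

\end{document}
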